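\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\GU}{\calG(\fU)}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tl}{\widetilde{\lambda}}
\newcommand{\tn}{\widetilde{\nu}}
\newcommand{\ts}{\widetilde{\sigma}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Abst}{\mathsf{Abst}}
\newcommand{\GM}{\mathsf{GroupMod}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bbR}{\mathbb{R}}

\numberwithin{equation}{section}
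\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Ineffective Orbifolds by Generators and Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pronk, Scull and Tommasini that their atlases for ineffective orbifolds, up to common refinement, correspond to proper \'etale Lie groupoids, up to Morita equivalence.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about orbifolds whose local groups need not act effectively. Such an orbifold is usually defined by a proper \'etale Lie groupoid. Pronk, Scull and Tommasini~\cite{PST} found a description by atlases, in which the embeddings of one chart into another form a group bimodule, and proved that the two descriptions agree. We give a simpler proof of their theorem, keeping their definitions of atlas and refinement.

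The proof in~\cite{PST} passes from an atlas to a groupoid through a calculus of fractions internal to topological spaces (see~\cite{Si1}). This calls for topological Ore and cancellation conditions, and then for separate arguments that the result is Hausdorff and proper. The two equivalence relations are compared by building a bibundle from a common refinement, and a common refinement from a bibundle.

We define the groupoid by generators and relations, so that the groupoid axioms are immediate. We then use twice the fact that an equality of words has a \emph{finite} derivation. First, a finite derivation remains valid at nearby points, and this makes the groupoid \'etale. Second, it visits only finitely many charts, so one small chart embeds in all of them, and this shows that the relations collapse nothing. The groupoid is therefore locally a translation groupoid, which gives the Hausdorff and properness conditions together. To compare equivalences we take unions: an atlas and a refinement lie in one category of charts, and two Morita equivalent groupoids lie in one groupoid.

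No result of~\cite{PST} is used. Beyond elementary differential geometry, we quote only the local form of a proper \'etale groupoid and three standard formal facts about bibundles.

\subsection{Organization}
Section~\ref{S:motivation} discusses earlier work and states the theorem, and Section~\ref{S:background} fixes terminology. In Section~\ref{S:atlas} we rewrite an atlas as an ordinary category. Section~\ref{S:groupoid} builds a groupoid from an atlas, and Section~\ref{S:back} builds an atlas from a groupoid. Section~\ref{S:equiv} compares the equivalence relations and finishes the proof.

\section{Motivation: Two Descriptions of an Orbifold}\label{S:motivation}

\subsection{The Effective Case}
Satake~\cite{Sa} described orbifolds by charts with effective actions of finite groups, and Moerdijk and Pronk~\cite{MP} showed that effective proper \'etale groupoids give the same objects. In this case an embedding of charts is just a map, and the arrows of the groupoid can be taken to be germs of maps.

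\subsection{The Ineffective Case}
Without effectiveness, the charts and the maps between them no longer determine the orbifold; see~\cite{HM} and~\cite[Section~2]{PST}. The remedy in~\cite{PST} is to make a set of \emph{abstract} embeddings part of the data. Several of these may induce the same map, so germs of maps cannot serve as arrows. Sibih~\cite{Si2} develops a version of these atlases in the language of double categories. McDuff~\cite{McD} works with a different kind of atlas, whose coordinate changes are covering maps, and completes its category to a groupoid by explicit formulas.

Several of our ingredients are known. The category in Section~\ref{S:atlas} is the analogue of the total category of a complex of groups, and for a groupoid it is essentially Moerdijk's embedding category~\cite[Sections~3.5, 3.8, 3.9]{Mo}. Section~\ref{S:back} follows that source and~\cite[Section~6]{PST}. That a refinement is a structure on the union of two atlases is pointed out in~\cite[Section~7.1]{PST}. Inverting arrows by means of words is classical~\cite{GZ}. Proposition~\ref{P:nocollapse} is a relative of Ore's embedding theorem, and letting words act by bijections is in the spirit of Rees's proof of that theorem~\cite{R}. Linking groupoids come from operator algebras; see~\cite{SW} for their history.

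\subsection{The Goal}
Throughout, $X$ is a paracompact, second countable Hausdorff space, and the dimension $n$ is fixed. We will say that an atlas \emph{presents} a groupoid if its charts are open sets of objects and its abstract embeddings are the local sections between them (Definition~\ref{D:presents}). The correspondence of~\cite[Sections~5--7]{PST} then takes the following form.

\begin{thm}\label{T:main}\leavevmode
\begin{enumerate}
\item Every orbifold atlas for $X$ presents an orbifold groupoid over $X$.
\item Every orbifold groupoid over $X$ is presented by an orbifold atlas.
\item Let the atlases $\fV$ and $\fW$ present the orbifold groupoids $\calG$ and $\calH$. Then $\fV$ and $\fW$ have a common refinement if and only if $\calG$ and $\calH$ are Morita equivalent over $X$.
\end{enumerate}
Hence having a common refinement is an equivalence relation, and its classes correspond bijectively to the Morita equivalence classes of orbifold groupoids over~$X$.
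\end{thm}

Remarks~\ref{R:fractions} and~\ref{R:centred} show that the constructions of~\cite{PST} are instances of presentation. So the theorem contains \cite[Theorems~7.8 and~7.13]{PST}, and it shows that those constructions are mutually inverse on equivalence classes.

\section{Background: Bimodules and Groupoids}\label{S:background}

\subsection{Bimodules}
A \emph{bimodule} from a finite group $G$ to a finite group $H$ is a set $\mathsf M$ with commuting left $H$- and right $G$-actions. Bimodules compose by the balanced product $\mathsf N\otimes_H\mathsf M$ and form a bicategory $\GM$. A homomorphism $\rho\colon G\to H$ gives a bimodule $\brho$, namely $H$ with $G$ acting on the right through $\rho$.

A \emph{torsor} is a non-empty set with a free and transitive action. We often use that an equivariant map of torsors is bijective. An \emph{atlas bimodule} from $G$ to $H$ is a bimodule that is an $H$-torsor and on which $G$ acts freely.

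\subsection{\'Etale Groupoids}
A Lie groupoid $\calK$, with objects $\calK_0$ and arrows $\calK_1$, is \emph{\'etale} if its source and target maps $s,t$ are local diffeomorphisms. It is a groupoid \emph{over $X$} if it comes with a continuous open surjection $\pi\colon\calK_0\to X$ whose fibres are the orbits. This amounts to identifying its orbit space with $X$. It is an \emph{orbifold groupoid} if moreover $\calK_0$ and $\calK_1$ are paracompact and Hausdorff and $(s,t)\colon\calK_1\to\calK_0\times\calK_0$ is proper. Since an atlas may be uncountable, we do not bound the number of components of a manifold.

Write $\calK(O,O')=s^{-1}(O)\cap t^{-1}(O')$. For open sets $O,O'\subseteq\calK_0$, let $\sS(O,O')$ be the set of smooth sections $\sigma$ of $s\colon\calK(O,O')\to O$, and put $\ts=t\sigma\colon O\to O'$. Sections form a category under
\[(\sigma'\circ\sigma)(x)=\sigma'(\ts x)\,\sigma(x).\]
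We say that an arrow $a$ \emph{lies on} $\sigma$ if $a=\sigma(s(a))$.

\section{Atlases as Categories}\label{S:atlas}

\subsection{Charts}
A \emph{chart} $(\tU,G,\rho,\pi)$ consists of a connected, simply connected open set $\tU\subseteq\bbR^n$, a smooth action $\rho$ of a finite group $G$ on $\tU$, and a map $\pi$ inducing a homeomorphism of $\tU/G$ onto an open set $U\subseteq X$. Put $G^{\red}=\rho(G)$. For two charts indexed by $i$ and $j$, let $\Con_{ji}$ be the set of \emph{concrete embeddings}: smooth embeddings $f\colon\tU_i\to\tU_j$ with $\pi_jf=\pi_i$. These maps are open.

The following rigidity property is standard (compare~\cite[Appendix]{MP}).

\begin{lem}\label{L:rigid}
Let a finite group $G$ act smoothly on a manifold $N$. Let $f,f'\colon O\to N$ be smooth open embeddings of a connected manifold, with $f'(x)\in Gf(x)$ for all $x$. Then $f'=gf$ for some $g\in G$. If $f$ and $f'$ agree on a non-empty open set, then $f=f'$.
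\end{lem}

\begin{proof}
Choose a $G$-invariant Riemannian metric $m$ on $N$. The finitely many closed sets $\{x: f'(x)=gf(x)\}$ cover $O$, so the union of their interiors is dense. We have $f'^*m=f^*m$ on this union, and hence everywhere. Thus $f'$ and all the maps $gf$ are local isometries on $(O,f^*m)$. Both claims follow, since local isometries on a connected manifold that agree on a non-empty open set are equal.
\end{proof}

In particular, $\Con_{ji}$ is a $G_j^{\red}$-torsor whenever it is non-empty.

\subsection{The Definition and Its Translation}

\begin{dfn}[{\cite[Definition~4.8]{PST}}]\label{D:atlas}
An \emph{orbifold atlas} for $X$ consists of the following.
\begin{enumerate}
\item A family of charts $(\tU_i,G_i,\rho_i,\pi_i)_{i\in I}$ covering $X$ and satisfying Satake's condition: each point of $U_i\cap U_j$ lies in the image of a chart of the family that has concrete embeddings into $\tU_i$ and $\tU_j$.
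\item A pseudofunctor $\Abst$ from $I$, preordered by inclusion of the $U_i$, to $\GM$. It sends $i$ to $G_i$ and $U_i\subseteq U_j$ to an atlas bimodule $\sA_{ji}$. Its structure isomorphisms are written $\alpha_{kji}\colon\sA_{kj}\otimes_{G_j}\sA_{ji}\to\sA_{ki}$ and $\alpha_i\colon G_i\to\sA_{ii}$.
\item An oplax transformation from $\Abst$ to the pseudofunctor $\Con$ given by the groups $G_i^{\red}$, the bimodules $\Con_{ji}$ and composition of maps. Its components are the $\brho_i$. Its cells
\[\rho_{ji}\colon\brho_j\otimes_{G_j}\sA_{ji}\longrightarrow\Con_{ji}\otimes_{G_i^{\red}}\brho_i\]
are surjective and satisfy the \emph{kernel condition}: if $\rho_{ji}(e\otimes\lambda)=\rho_{ji}(e\otimes\lambda')$, then $\lambda'\in\lambda\cdot G_i$.
\end{enumerate}
\end{dfn}

We work with a slightly more general notion, which will also cover the union of an atlas with a refinement.

\begin{dfn}\label{D:chartcat}
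A \emph{chart category} $\fU$ is a small category whose objects $i$ are labelled by charts covering $X$, with sets $\sA_{ji}$ of morphisms $i\to j$ and with $\sA_{ii}=G_i$. It comes with a functorial assignment of a concrete embedding $\tl\in\Con_{ji}$ to each $\lambda\in\sA_{ji}$, such that $\tg=\rho_i(g)$ for $g\in G_i$. Writing $i\le j$ when $\sA_{ji}\ne\varnothing$, we require:
\begin{itemize}
\item[(A1)] if $i\le j$, then $\sA_{ji}$ is an atlas bimodule under composition;
\item[(A2)] if $\lambda,\lambda'\in\sA_{ji}$ and $\tl=\tl'$, then $\lambda'\in\lambda\circ G_i$;
\item[(A3)] each point of $U_i\cap U_j$ lies in some $U_k$ with $k\le i$ and $k\le j$.
\end{itemize}
\end{dfn}

\begin{lem}\label{L:dictionary}
An orbifold atlas is the same as a chart category in which $U_i\subseteq U_j$ implies $i\le j$.
\end{lem}

\begin{proof}
Put $\nu\circ\lambda=\alpha_{kji}(\nu\otimes\lambda)$, and identify $G_i$ with $\sA_{ii}$ by $\alpha_i$. The pseudofunctor axioms say that $\circ$ is associative and that composition with group elements is the given action. In the reverse direction, the $\alpha_{kji}$ defined by this formula are invertible, being maps of $G_k$-torsors. For the same reason $\Con$ is a pseudofunctor.

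The source of $\rho_{ji}$ is the quotient of $\sA_{ji}$ by $\ker\rho_j$, and its target is a copy of $\Con_{ji}$. So the formula $\rho_{ji}(e\otimes\lambda)=\tl\otimes e$ matches cells $\rho_{ji}$ with maps $\lambda\mapsto\tl$ that are equivariant along $\rho_i$ and $\rho_j$. The two axioms of an oplax transformation become $\widetilde{\nu\circ\lambda}=\tn\tl$ and $\tg=\rho_i(g)$, and these identities imply the equivariance. Surjectivity is automatic, since $G_j$ is transitive on $\Con_{ji}$. The kernel condition is (A2), and Satake's condition is (A3).
\end{proof}

\begin{dfn}\label{D:presents}
A chart category $\fU$ \emph{presents} an \'etale groupoid $\calK$ over $X$ if each $\tU_i$ can be identified, by a diffeomorphism over $X$, with an open subset of $\calK_0$, and there is a functorial assignment $\sA_{ji}\to\sS(\tU_i,\tU_j)$, $\lambda\mapsto\widehat\lambda$, with $t\widehat\lambda=\tl$, such that:
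\begin{itemize}
\item[(P)] if $i\le j$, each arrow in $\calK(\tU_i,\tU_j)$ lies on $\widehat\lambda$ for exactly one $\lambda\in\sA_{ji}$.
\end{itemize}
\end{dfn}

This property is preserved if we pass to a full subcategory of $\fU$ that is a chart category. It is also preserved if we replace $\calK$ by an \'etale groupoid over $X$ that contains it as a full open subgroupoid.

\subsection{Pointed Charts}
Let $\fU$ be a chart category, and let $M=\coprod_i\tU_i$, with its projection $\pi\colon M\to X$. For $x\in\tU_i$ and $y\in\tU_j$ put
\[\calC(x,y)=\{\lambda\in\sA_{ji}:\tl x=y\},\]
and write $x\le y$ if this set is non-empty. Since $G_j$ is transitive on the fibres of $\pi_j$, we have $x\le y$ exactly when $i\le j$ and $\pi x=\pi y$. By (A3) and induction,
\begin{equation}\label{E:lower}
\text{finitely many points in one fibre of $\pi$ have a common lower bound.}
\end{equation}

\begin{lem}\label{L:bij}
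Let $\kappa\in\calC(z,x)$ and $\lambda\in\calC(x,y)$. Then the maps
\[\lambda\circ-\colon\calC(z,x)\to\calC(z,y)\qquad\text{and}\qquad-\circ\kappa\colon\calC(x,y)\to\calC(z,y)\]
are bijections.
\end{lem}

\begin{proof}
We show that every non-empty $\calC(x,y)$ is a torsor for each of the stabilizers $\calC(x,x)$ and $\calC(y,y)$. The two maps are then maps of torsors, for $\calC(z,z)$ and $\calC(y,y)$ respectively.

Axiom (A1) gives everything except the transitivity of $\calC(x,x)$. So let $x\in\tU_i$ and $\lambda,\lambda'\in\calC(x,y)$. On a connected neighbourhood of $x$ the map $\tl^{-1}\tl'$ is defined and preserves $\pi_i$, so by Lemma~\ref{L:rigid} it equals some $\tg$. Then $\tl'=\tl\tg$ near $x$, and hence everywhere, by the same lemma. Now (A2) gives $\lambda'=\lambda\circ g'$ for some $g'\in G_i$, and $g'$ fixes $x$ because $\tl$ is injective.
\end{proof}

\section{Constructing the Groupoid of an Atlas}\label{S:groupoid}

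Let $\fU$ be a chart category. A \emph{word} is a finite string $w=\lambda_m^{\pm1}\cdots\lambda_1^{\pm1}$ of morphisms of $\fU$ and their formal inverses. Composing the maps $\tl_r^{\pm1}$ gives a partial diffeomorphism $\tw$ of $M$ with open domain $D_w$; the empty word gives the identity of $M$. We say that $w$ is \emph{defined at} the points of $D_w$. A \emph{move} is one of the following replacements inside a word, in either direction:
\[\nu\,\lambda\ \leftrightarrow\ (\nu\circ\lambda),\qquad\lambda\,\lambda^{-1}\ \leftrightarrow\ \text{empty},\qquad\lambda^{-1}\lambda\ \leftrightarrow\ \text{empty}.\]
A \emph{derivation at $x$} is a finite sequence of words, all defined at $x$, in which consecutive words differ by a move. The point $\tw x$ is constant along a derivation.

The groupoid $\GU$ has object space $M$. Its arrows are the classes $[w,x]\colon x\to\tw x$ of pairs with $x\in D_w$, where $[w,x]=[w',x]$ if a derivation at $x$ joins $w$ to $w'$. Composition is concatenation, the empty word gives the units, and the formal inverse $w^{-1}$ gives the inverses. Put $\widehat w(x)=[w,x]$.

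\begin{lem}\label{L:etale}
$\GU$ is an \'etale groupoid over $X$, in which each $\widehat w\colon D_w\to\GU_1$ is a smooth section of $s$.
\end{lem}

\begin{proof}
The finitely many words in a derivation at $x$ are all defined near $x$. So the set on which two sections $\widehat w$ and $\widehat w'$ agree is open. The maps $\widehat w$ are therefore the local parametrizations of a smooth structure on $\GU_1$, whose transition maps are identities. In these parametrizations $s$ is the identity and $t$ is $\tw$. Units are smooth, and so are products and inverses, by the formulas
\[\widehat{w'}(\tw x)\,\widehat w(x)=\widehat{w'w}(x),\qquad\widehat w(x)^{-1}=\widehat{w^{-1}}(\tw x).\]
Finally, $\pi\colon M\to X$ is a continuous open surjection, every $\tw$ preserves it, and by~\eqref{E:lower} any two points in a fibre are joined by an arrow.
\end{proof}

The next result is the central step.

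\begin{prop}\label{P:nocollapse}
If $x\le y$, then $\lambda\mapsto[\lambda,x]$ is a bijection from $\calC(x,y)$ to $\GU(x,y)$. Hence $\fU$ presents $\GU$.
\end{prop}

\begin{proof}
Applied letter by letter, a word $w$ defined at $x$ visits finitely many points of one fibre of $\pi$, starting with $x$. Let $z$ be a lower bound for these points. Let a letter $\lambda$ act by the bijection $\lambda\circ-$ of Lemma~\ref{L:bij}, and let $\lambda^{-1}$ act by the inverse bijection. This defines
\[w_*\colon\calC(z,x)\longrightarrow\calC(z,\tw x).\]
The three moves do not change $w_*$, provided that $z$ is a lower bound for the points visited by both words. Also, by induction on the length of $w$,
\begin{equation}\label{E:act}
[w,x]\,[\kappa,z]=[w_*\kappa,z]\qquad\text{for }\kappa\in\calC(z,x).
\end{equation}

Suppose that $[\lambda,x]=[\lambda',x]$. By~\eqref{E:lower}, choose a lower bound $z$ for all the points visited by all the words in a derivation, and choose $\kappa\in\calC(z,x)$. Then $\lambda\circ\kappa=\lambda'\circ\kappa$, so $\lambda=\lambda'$ by Lemma~\ref{L:bij}.

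Now let $[w,x]\colon x\to y$ be any arrow. Choose a lower bound $z$ for the points visited by $w$, and choose $\kappa\in\calC(z,x)$. By Lemma~\ref{L:bij}, $w_*\kappa=\lambda\circ\kappa$ for some $\lambda\in\calC(x,y)$. Cancelling $[\kappa,z]$ in~\eqref{E:act} gives $[w,x]=[\lambda,x]$.

This proves (P). The assignment $\lambda\mapsto\widehat\lambda$ preserves composition by the first move, and it preserves identities because an idempotent in a groupoid is a unit.
\end{proof}

\begin{prop}\label{P:proper}
$\GU$ is an orbifold groupoid.
\end{prop}

\begin{proof}
Let $(x,y)\in M\times M$. If $\pi x\ne\pi y$, then some neighbourhood of $(x,y)$ has empty preimage under $(s,t)$, since $X$ is Hausdorff. Otherwise choose $z\in\tU_k$, $\lambda\in\calC(z,x)$ and $\nu\in\calC(z,y)$. By Proposition~\ref{P:nocollapse} applied to the points of $\tU_k$, the local diffeomorphism
\[G_k\times\tU_k\longrightarrow\GU(\tl\tU_k,\tn\tU_k),\qquad(g,u)\longmapsto[\nu\,g\,\lambda^{-1},\tl u],\]
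is bijective. So over the neighbourhood $\tl\tU_k\times\tn\tU_k$ of $(x,y)$, the map $(s,t)$ is isomorphic to
\[G_k\times\tU_k\longrightarrow\tU_k\times\tU_k,\qquad(g,u)\longmapsto(u,\tg u),\]
which is proper and has Hausdorff domain. Both properties are local on the Hausdorff manifold $M\times M$. Thus $\GU_1$ is Hausdorff and $(s,t)$ is proper. Properness makes each $\GU(\tU_i,\tU_j)$ $\sigma$-compact, so $\GU_1$ is paracompact.
\end{proof}

\begin{rmk}\label{R:fractions}
For an atlas, $\GU$ is the groupoid of fractions of~\cite[Section~5]{PST}. Indeed, by~\eqref{E:lower} and Proposition~\ref{P:nocollapse}, every arrow has the form $[\nu\lambda^{-1},\tl z]$. Suppose that $(\lambda,z,\nu)$ and $(\lambda',z',\nu')$ give the same arrow. Choose $u\le z,z'$ and $\kappa\in\calC(u,z)$. Lemma~\ref{L:bij} gives $\kappa'\in\calC(u,z')$ with $\lambda\circ\kappa=\lambda'\circ\kappa'$, and Proposition~\ref{P:nocollapse} then gives $\nu\circ\kappa=\nu'\circ\kappa'$. Conversely, the existence of such $\kappa,\kappa'$ makes the arrows equal. This is the relation on spans used there, and the local parametrizations are the same.
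\end{rmk}

\section{Constructing an Atlas for a Groupoid}\label{S:back}

\subsection{Charts and Sections}
Let $\calK$ be an \'etale groupoid over $X$.

\begin{dfn}
A \emph{chart of $\calK$} is an open set $\tU\subseteq\calK_0$, identified with a connected, simply connected open subset of $\bbR^n$, together with a finite group $G_U\subseteq\sS(\tU,\tU)$ such that each arrow in $\calK(\tU,\tU)$ lies on exactly one element of $G_U$. It is \emph{centred} if the action of $G_U$ on $\tU$ has a fixed point.
\end{dfn}

As $\pi$ is open, this gives a chart in the earlier sense, with image $U=\pi(\tU)$. By (P), the charts of a chart category that presents $\calK$ are charts of $\calK$.

\begin{lem}\label{L:sections}
Let $\tU$ and $\tV$ be charts of $\calK$ with $U\subseteq V$.
\begin{enumerate}
\item $\sS(\tU,\tV)$ is a $G_V$-torsor, and each arrow in $\calK(\tU,\tV)$ lies on exactly one of its elements. In particular, $\sS(\tU,\tU)=G_U$.
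\item If $\tU$ is centred, then $\sS(\tU,\tV)$ satisfies \textup{(A1)} and \textup{(A2)}, and each $\ts$ is a concrete embedding.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The local diffeomorphism $s\colon\calK(\tU,\tV)\to\tU$ is onto, because $U\subseteq V$. The group $G_V$ acts on its fibres by $a\mapsto g(t(a))\,a$. This action is free and transitive, because for $a,b$ in one fibre, $ba^{-1}$ lies on exactly one $g\in G_V$. So we have a principal $G_V$-covering. It is trivial, since $\tU$ is connected and simply connected, and the claims follow.

(2) Let $u$ be a fixed point. If $\sigma\circ g=\sigma$, then $\sigma(u)g(u)=\sigma(u)$, so $g(u)$ is a unit and $g=e$. This gives (A1). Next suppose that $\ts x=\ts'x'$. The arrow $\sigma(x)^{-1}\sigma'(x')\colon x'\to x$ lies on some $g\in G_U$. Then $\sigma'$ and $\sigma\circ g$ agree at $x'$, so they are equal by (1). This gives (A2). When $\sigma'=\sigma$ it gives $g=e$ and $x=x'$, so the local diffeomorphism $\ts$ is injective.
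\end{proof}

\subsection{The Atlas}
We use the local form of an orbifold groupoid $\calG$, from~\cite{MP}, as stated in~\cite[Section~3.4]{Mo}. Every $x\in\calG_0$ has arbitrarily small neighbourhoods $N$, identified with Euclidean balls on which the finite group $\calG(x,x)$ acts linearly, such that $\calG|_N\cong\calG(x,x)\ltimes N$. These neighbourhoods are centred charts of $\calG$.

\begin{prop}\label{P:atlas}
Every orbifold groupoid $\calG$ over $X$ is presented by an atlas of centred charts of $\calG$ whose images form a basis of $X$. The images can be chosen subordinate to any given open cover.
\end{prop}

\begin{proof}
By the local form, there is a family of centred charts $\tU_i$ whose images form such a basis. For $U_i\subseteq U_j$ put $\sA_{ji}=\sS(\tU_i,\tU_j)$. Lemma~\ref{L:sections} gives (A1), (A2) and (P), and (A3) holds because the images form a basis. By Lemma~\ref{L:dictionary} this is an atlas.
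\end{proof}

\begin{rmk}\label{R:centred}
The recipe in~\cite[Section~6.2]{PST} also takes $\sA_{ji}=\sS(\tU_i,\tU_j)$, for simply connected charts that need not be centred. By Lemma~\ref{L:sections}(1), any atlas obtained in this way presents $\calG$.

Some restriction on the charts is needed for that recipe to give an atlas. Embed $\bbR P^3$ in $X=\bbR^7$, with open tubular neighbourhood $U$. The normal bundle is stably trivial of rank $4$, hence trivial. So the double cover of $U$ is $\tU\cong S^3\times\bbR^4$, which is diffeomorphic to a simply connected open subset of $\bbR^7$. Form the groupoid of pairs of points of $\tU\sqcup\bbR^7$ with the same image in $X$. Both $\tU$ and $\bbR^7$ are charts of it, but the only map $\tU\to\bbR^7$ over $X$ is two-to-one.
\end{rmk}

\section{Comparing the Equivalences}\label{S:equiv}

\subsection{Refinements}
Let $\fU$ and $\fV$ be atlases for $X$, with charts $\tU_i$ for $i\in I$ and $\tV_j$ for $j\in J$.

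\begin{dfn}[{\cite[Definition~7.1]{PST}}]
We say that $\fU$ \emph{refines} $\fV$ if the following hold.
\begin{enumerate}
\item Each $\tU_i$ has a concrete embedding into some $\tV_j$.
\item Each point of $U_i\cap V_j$ lies in some $U_k\subseteq U_i\cap V_j$ with $k\in I$.
\item For $U_i\subseteq V_j$ there is an atlas bimodule $\sA_{ji}$, with a surjective cell $\rho_{ji}$ satisfying the kernel condition, as in Definition~\ref{D:atlas}.
\item There are isomorphisms $\sA_{ji}\otimes\sA_{ii'}\to\sA_{ji'}$ and $\sA_{j'j}\otimes\sA_{ji}\to\sA_{j'i}$, for $U_{i'}\subseteq U_i\subseteq V_j\subseteq V_{j'}$. Together with the structure isomorphisms of the two atlases they satisfy the associativity and unit laws, and the cells $\rho$ carry them to composition of concrete embeddings.
\end{enumerate}
\end{dfn}

\begin{lem}\label{L:union}
$\fU$ refines $\fV$ if and only if each $U_i$ lies in some $V_j$ and there is a chart category on $I\sqcup J$ with the following properties: $\fU$ and $\fV$ are full subcategories, $i\le j$ exactly when $U_i\subseteq V_j$, and there are no morphisms from $J$ to $I$.
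\end{lem}

\begin{proof}
Apply the translation in the proof of Lemma~\ref{L:dictionary}. Condition (4) says that we have a category on which $\lambda\mapsto\tl$ is functorial. Condition (3) is (A1) and (A2) for the morphisms from $I$ to $J$, and condition (2) is (A3) for the pairs $(i,j)$. Given these morphisms, condition (1) says that each $U_i$ lies in some $V_j$.
\end{proof}

\subsection{Morita Equivalences}
A \emph{Morita equivalence} between orbifold groupoids $\calG$ and $\calH$ is a manifold $P$ with surjective submersions $\tau\colon P\to\calG_0$ and $\varepsilon\colon P\to\calH_0$, and with commuting actions of $\calH$ on the left and $\calG$ on the right, such that $\tau$ is a principal $\calH$-bundle and $\varepsilon$ is a principal $\calG$-bundle. It always induces a homeomorphism of orbit spaces. It is \emph{over $X$} if $\pi\tau=\pi\varepsilon$, that is, if this homeomorphism is the identity of $X$. We then write $\calG\simeq\calH$.

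We use three standard facts; see~\cite[Section~3]{L} for the first two and~\cite[Section~2]{SW} for the construction in the third.
\begin{itemize}
\item[(M1)] The relation $\simeq$ is an equivalence relation.
\item[(M2)] If a smooth functor $F\colon\calG\to\calH$ over $X$ is a local diffeomorphism on objects and bijective on each $\calG(x,y)$, then $\calG\simeq\calH$. The bibundle is $\{(h,x)\in\calH_1\times\calG_0:s(h)=F(x)\}$.
\item[(M3)] If $\calG\simeq\calH$, then $\calG$ and $\calH$ are full open subgroupoids of one \'etale groupoid $\calL$ over $X$, their \emph{linking groupoid}.
\end{itemize}
In (M3), $\calL_0=\calG_0\sqcup\calH_0$ and $\calL_1=\calG_1\sqcup P\sqcup P^{-1}\sqcup\calH_1$, where $p\in P$ is an arrow $\tau(p)\to\varepsilon(p)$ with formal inverse $p^{-1}$. Products are given by the actions and by the rules $p^{-1}(pg)=g$ and $(hp)p^{-1}=h$. They are defined and smooth because the bundles are principal. The groupoid is \'etale because the submersions $\tau$ and $\varepsilon$ have discrete fibres.

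\begin{prop}\label{P:unique}
If a chart category $\fU$ presents an orbifold groupoid $\calK$, then $\GU\simeq\calK$.
\end{prop}

\begin{proof}
Define $F\colon\GU\to\calK$ on objects by the inclusions $\tU_i\subseteq\calK_0$. On arrows, replace each letter $\lambda^{\pm1}$ of a word by the corresponding arrow $\widehat\lambda(u)^{\pm1}$ of $\calK$, and multiply. Moves do not change the product, and each $F\widehat w$ is smooth, so $F$ is a smooth functor over $X$.

If $x\le y$, then $F$ is bijective on $\GU(x,y)$, since both groupoids satisfy (P). If $\pi x=\pi y$, choose $z\le x,y$; composing with an arrow $z\to x$ reduces to the case of $z$ and $y$. If $\pi x\ne\pi y$, both sets of arrows are empty. Now apply (M2).
\end{proof}

\subsection{From a Morita Equivalence to a Common Refinement}

\begin{thm}\label{T:forward}
Let the atlases $\fV$ and $\fW$ present the orbifold groupoids $\calG$ and $\calH$. If $\calG\simeq\calH$, then $\fV$ and $\fW$ have a common refinement.
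\end{thm}

\begin{proof}
Let $\fU$ be an atlas for $\calG$ as in Proposition~\ref{P:atlas}, with each $U_i$ contained in some $V_j\cap W_k$. All three atlases present the linking groupoid $\calL$. For $U_i\subseteq V_j$ put $\sA_{ji}=\sS(\tU_i,\tV_j)$, formed in $\calL$. Compose these sections with morphisms $\kappa$ of $\fU$ and $\lambda$ of $\fV$ by $\sigma\circ\widehat\kappa$ and $\widehat\lambda\circ\sigma$.

This defines a category on $I\sqcup J$, because composition of sections is associative. The $\tU_i$ are centred, so Lemma~\ref{L:sections} shows that each $\ts$ is a concrete embedding and that (A1) and (A2) hold. Axiom (A3) holds because the $U_i$ form a basis. By Lemma~\ref{L:union}, $\fU$ refines $\fV$. The same argument applies to $\fW$.
\end{proof}

\subsection{From a Common Refinement to a Morita Equivalence}

\begin{thm}\label{T:backward}
Let the atlases $\fV$ and $\fW$ present the orbifold groupoids $\calG$ and $\calH$. If $\fV$ and $\fW$ have a common refinement $\fU$, then $\calG\simeq\calH$.
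\end{thm}

\begin{proof}
Let $\fZ$ be a chart category containing $\fU$ and $\fV$, as in Lemma~\ref{L:union}. By Propositions~\ref{P:nocollapse} and~\ref{P:proper}, $\calG(\fZ)$ is an orbifold groupoid presented by $\fZ$, and hence by its full subcategories $\fU$ and $\fV$. Proposition~\ref{P:unique} gives
\[\GU\simeq\calG(\fZ)\simeq\calG(\fV)\simeq\calG.\]
In the same way $\GU\simeq\calH$, and we conclude by (M1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Part (1) is Lemma~\ref{L:dictionary} with Propositions~\ref{P:nocollapse} and~\ref{P:proper}. Part (2) is Proposition~\ref{P:atlas}. Part (3) is Theorems~\ref{T:forward} and~\ref{T:backward}. By (1) and (3), two atlases have a common refinement exactly when $\calG(\fV)\simeq\calG(\fW)$. So this is an equivalence relation, and $\fU\mapsto\GU$ is well defined and injective on its classes. It is surjective by (2) and Proposition~\ref{P:unique}.
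\end{proof}

\begin{rmk}
If manifolds are required to be second countable, restrict $\GU$ to countably many charts that cover $X$. The result is second countable, by the last step in the proof of Proposition~\ref{P:proper}, and it is Morita equivalent to $\GU$ by (M2).
\end{rmk}

\end{document}
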